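\documentclass{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\myparagraph}[1]{\medskip\noindent{\bf #1}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wcol}{\mathrm{wcol}}
\newcommand{\WReach}{\mathrm{WReach}}
\newcommand{\chisub}{\chi_{\mathrm{sub}}}
\newcommand{\cqed}{\renewcommand{\qedsymbol}{$\lrcorner$}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Clustering Beyond Powers of Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

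\begin{abstract}
Ne\v set\v ril, Ossona de Mendez, Pilipczuk, and Zhu showed that a fixed power of a class of bounded expansion can be turned back into a class of bounded expansion by contracting disjoint cliques. We prove that a class of bounded merge-width has this property if and only if it excludes a biclique and a trivially perfect graph as induced subgraphs. This follows from a characterization valid for all classes of inherently linear neighborhood complexity. We also prove a subpolynomial counterpart for monadically dependent classes, find the optimal radius in the original theorem, and compute the cliques in a power in polynomial time without knowing its root.
\end{abstract}

\maketitle

\section{Introduction}

The {\em $d$th power} $G^d$ of a graph $G$ is obtained by joining every two vertices at distance at most $d$. Powers of sparse graphs can be dense, but Ne\v set\v ril, Ossona de Mendez, Pilipczuk, and Zhu~\cite{NOPZ} proved that large cliques are the only reason for this. For every vertex ordering $\sigma$ of $G$, they found a partition $\X$ of $G^d$ into cliques such that the weak coloring numbers of the quotient satisfy
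\begin{equation}\label{eq:old}
\wcol_r(G^d/\X)\leq \wcol_{2dr}(G,\sigma)\qquad\text{for all }r.
\end{equation}
They deduced that if $\Cc$ has bounded expansion, then the class $\Cc^d$ of $d$th powers is {\em clusterable}: its members have partitions into cliques whose quotients form a class of bounded expansion. The cliques are subsets of balls in $G$, so both the proof and the resulting algorithm need the root. We ask which intrinsic properties of a class make it clusterable.

Powers of classes of bounded expansion are the first step in a hierarchy of dense classes:
\[
\begin{gathered}
\text{structurally bounded expansion}\ \Longrightarrow\ \text{bounded merge-width}\\
\Longrightarrow\ \text{inherently linear neighborhood complexity}\ \Longrightarrow\ \text{monadic dependence};
\end{gathered}
\]
see~\cite{BG,DGP,DT,GKN}. The second level includes all classes of bounded cliquewidth or twin-width~\cite{DT}, and the third includes all classes of bounded flip-width~\cite{BG}.

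Several related partitions are known. Cort\'es et al.~\cite{CKM} sharpened the case $r=1$ of~\eqref{eq:old}. For classes of structurally bounded expansion, Dreier, Gajarsk\'y, and Pilipczuk~\cite{DGP} compute partitions into subsets of neighborhoods such that each neighborhood meets boundedly many parts. For classes of bounded merge-width and each fixed $r$, Drabik et al.~\cite{DDG} construct partitions into sets of weak diameter at most $12$ whose quotients have bounded $r$-coloring numbers. In the last two results the parts need not be cliques.

\myparagraph{Our contribution.} We prove that a class of bounded merge-width is clusterable exactly when it excludes, as induced subgraphs, some biclique and some trivially perfect graph. For structurally bounded expansion the biclique alone suffices, and the theorem on powers is a special case. These statements follow from a characterization of the clusterable classes of inherently linear neighborhood complexity. In that generality a third necessary condition appears, $\chi$-boundedness of the complements, and we do not know whether it is redundant. The precise statements are Theorem~\ref{thm:main} and Corollary~\ref{cor:mw}.

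At the top of the hierarchy, we show that a hereditary monadically dependent class has partitions into cliques with $\wcol_r\leq n^{o(1)}$ in the quotient if and only if it excludes an induced biclique (Theorem~\ref{thm:dependent}). This covers all even powers of all monadically dependent classes. The quotients cannot always be made nowhere dense, even for squares of nowhere dense classes, which corrects a corollary stated in~\cite{NOPZ}.

We then return to powers. For any prescribed $r$, we lower the radius $2dr$ in~\eqref{eq:old} to $dr+2\lfloor d/2\rfloor$, at the price of an exponential bound, and show that no smaller radius gives any bound at all (Theorem~\ref{thm:radius}). Finally, we compute a sparse clustering of $G^d$ in polynomial time from $G^d$ alone (Theorem~\ref{thm:algo}), which answers a question from~\cite{NOPZ}.

\section{Preliminaries}

\myparagraph{Notation.} We write $\alpha(H)$ for the independence number of $H$, and $\theta(H)$ for the least number of cliques covering $V(H)$. Two vertices {\em touch} if they are equal or adjacent. A {\em copy} of a graph always means an induced copy, and a class {\em excludes} $F$ if its members have no copy of $F$. When a biclique $K_{t,t}$ is excluded we assume $t\geq 2$. A class is {\em weakly sparse} if some biclique does not occur in its members even as a subgraph. A {\em subcoloring} is a vertex coloring whose monochromatic components are cliques, and $\chisub(H)$ is the least number of colors in a subcoloring of $H$~\cite{AJHL}.

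Let $F^s_j$ be the graph on the nonempty words of length at most $j$ over $\{1,\ldots,s\}$ in which each word is adjacent to its proper prefixes. The words of length $i$ form an independent set, the $i$th {\em level}. Thus $F^s_0$ has no vertices, and $F^s_{j+1}$ has $s$ components, each consisting of a copy of $F^s_j$ and a universal vertex. The {\em trivially perfect} graphs are the induced subgraphs of the graphs $F^s_j$.

\myparagraph{Classes of sparse graphs.} Let $\widetilde\nabla_r(G)$ be the maximum of $|E(J)|/|V(J)|$ over graphs $J$ such that $G$ contains as a subgraph a subdivision of $J$ with at most $2r$ new vertices per edge. A class has {\em bounded expansion} if each $\widetilde\nabla_r$ is bounded on it. It is {\em nowhere dense} if for each $r$ its depth-$r$ minors omit some complete graph. In that case $\widetilde\nabla_r(G)\leq n^{o(1)}$ for its $n$-vertex members~\cite{sparsity}.

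For a vertex ordering $\sigma$, the set $\WReach_r[G,\sigma,u]$ consists of the vertices $v$ that are $\sigma$-least on some $u$--$v$ path of length at most $r$. The maximum size of such a set is $\wcol_r(G,\sigma)$, and $\wcol_r(G)=\min_\sigma\wcol_r(G,\sigma)$. For fixed $r$, $\wcol_r(G)$ is bounded by a polynomial in $\widetilde\nabla_r(G)$~\cite{GKRSS}. We also need the following combination of results of Dvo\v r\'ak and of K\"uhn and Osthus.

\begin{theorem}[\cite{Dvorak,KO}]\label{thm:dvorak}
If a weakly sparse class does not have bounded expansion, then for some $r\geq1$ its members contain induced $r$-subdivisions of graphs of arbitrarily large average degree.
\end{theorem}

\myparagraph{Transductions.} A {\em transduction} is given by a first-order formula $\varphi(x,y)$ that uses adjacency and some unary predicates. It interprets the predicates arbitrarily in the input graph, joins distinct $u,v$ whenever $\varphi(u,v)\vee\varphi(v,u)$ holds, and outputs any induced subgraph of the result. A class $\Cc$ {\em transduces} $\Dd$ if a single transduction produces all members of $\Dd$ from members of $\Cc$. This relation is transitive. We say that $\Cc$
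\begin{itemize}
\item has {\em structurally bounded expansion} if some class of bounded expansion transduces it;
\item is {\em monadically dependent} if it does not transduce the class of all graphs;
\item has {\em linear neighborhood complexity} if there is $c$ such that $|\{N(v)\cap A\colon v\in V(H)\}|\leq c|A|$ for all $H\in\Cc$ and nonempty $A\subseteq V(H)$;
\item has {\em inherently linear neighborhood complexity}, or is {\em tame} for short, if every class it transduces has linear neighborhood complexity.
\end{itemize}
Tame classes are clearly monadically dependent, and so are nowhere dense classes~\cite{AA}. Conversely, a weakly sparse monadically dependent class is nowhere dense~\cite[Lemma~35]{PT}.

A {\em grid} is a square array of distinct vertices on which the relations ``same row'' and ``same column'' are defined by fixed formulas with unary predicates. A monadically dependent class does not have arbitrarily large grids, because any graph can be encoded by marking the diagonal and the nonzero entries of its adjacency matrix.

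We use merge-width only through the following facts. Closure under transductions is from~\cite{DT}, the other two assertions in (i) follow from~\cite{BG}, and for (ii) see~\cite{DGP}.

\begin{theorem}\label{thm:known}
\begin{enumerate}[(i)]
\item Bounded merge-width is preserved by transductions. Every class of bounded merge-width is tame and $\chi$-bounded.
\item Every class of structurally bounded expansion has bounded merge-width and does not transduce the class of half-graphs.
\end{enumerate}
\end{theorem}

The graphs $F^2_j$ transduce all half-graphs, so a class as in (ii) excludes a trivially perfect graph.

Given formulas $\varphi_1(x,y),\ldots,\varphi_p(x,y)$, the {\em type} of a vertex $v$ over a set $A$ is the tuple of sets $\{a\in A\colon \varphi_i(v,a)\}$, $i\leq p$.

\begin{lemma}\label{lem:types}
For a tame class and fixed $\varphi_1,\ldots,\varphi_p$, the number of types over a nonempty set $A$ is $\Oh(|A|)$, for every interpretation of the unary predicates.
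\end{lemma}
\begin{proof}
For $p=1$, mark $A$ and use the transduction given by $\varphi_1(x,y)\wedge x\notin A\wedge y\in A$. The vertices of $A$ contribute at most $|A|$ further types. In general, mark $A$ and a set $R_i$ of representatives of the $\varphi_i$-types, for each $i$. The map $f_i$ sending a vertex to its representative in $R_i$ is definable. By the case $p=1$, the set $\{f_1(v),\ldots,f_p(v)\}$ takes $\Oh(|R_1\cup\dots\cup R_p|)=\Oh(|A|)$ values, and each value arises from at most $p^p$ types.
\end{proof}

\section{Clustering}\label{sec:clustering}

For a partition $\X$ of $V(H)$, the {\em quotient} $H/\X$ has the blocks of $\X$ as vertices, two of them being adjacent when some edge of $H$ joins them.

\begin{definition}
A {\em clustering} is a partition of the vertex set into cliques. A class $\Dd$ is {\em clusterable} if one can choose a clustering $\X_H$ of each $H\in\Dd$ so that $\{H/\X_H\colon H\in\Dd\}$ has bounded expansion.
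\end{definition}

Our main result is the following characterization.

\begin{theorem}\label{thm:main}
For a hereditary class $\Dd$ of inherently linear neighborhood complexity, the following are equivalent.
\begin{enumerate}[(a)]
\item $\Dd$ is clusterable.
\item $\Dd$ excludes a biclique and has bounded subchromatic number.
\item $\Dd$ excludes a biclique and a trivially perfect graph, and $\theta$ is bounded on $\Dd$ by a function of $\alpha$.
\end{enumerate}
\end{theorem}

The proof has two ingredients. The first is proved in Section~\ref{sec:sub}.

\begin{theorem}\label{thm:light}
Let $\Dd$ be a tame class that excludes a biclique and a trivially perfect graph. There is $k$ such that every $H\in\Dd$ has a $k$-coloring, computable in polynomial time, in which every monochromatic component has independence number at most $k$.
\end{theorem}

The second shows that sparseness of a quotient can be tested on cliques. A {\em star partition} is a partition in which every block has a {\em center} adjacent to all its other vertices. Its {\em thickness} is the maximum number of blocks met by one clique. The passage from (i) and (ii) to (iii) below follows an argument of~\cite{DGP}.

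\begin{lemma}\label{lem:quotient}
Let $\Dd$ be a monadically dependent class that excludes $K_{t,t}$. Fix $k$, and let $\mathcal Q$ be the class of quotients of members of $\Dd$ by star partitions of thickness at most $k$. Then:
\begin{enumerate}[(i)]
\item $\mathcal Q$ is weakly sparse;
\item for each $p$, $\Dd$ transduces the class of $p$-colorable induced subgraphs of members of $\mathcal Q$;
\item if $\Dd$ is tame, then $\mathcal Q$ has bounded expansion.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Ramsey's theorem there is $q$ such that any $q$ vertices from distinct blocks include an independent set of size $t$. Hence
\begin{equation}\label{eq:rainbow}
\text{no subgraph $K_{q,q}$ has its vertices in $2q$ distinct blocks.}
\end{equation}
Suppose that for arbitrarily large $n$ there are distinct blocks $A_1,\ldots,A_n,B_1,\ldots,B_n$, with centers $a_i$ and $b_j$, and edges $x_{ij}y_{ij}$ with $x_{ij}\in A_i$ and $y_{ij}\in B_j$. By the product Ramsey theorem we may assume that whether $x_{ij}a_{i'}$, $y_{ij}b_{j'}$, or $x_{ij}y_{i'j'}$ is an edge depends only on the order types of $(i,i')$ and $(j,j')$. For $n\geq 2q$, \eqref{eq:rainbow} then implies that $a_i$ is the only $a$-vertex touching $x_{ij}$, that $b_j$ is the only $b$-vertex touching $y_{ij}$, and that $x_{ij}y_{i'j'}$ is a non-edge whenever $i\neq i'$ and $j\neq j'$. Mark the four kinds of vertices by unary predicates.

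If $x_{ij}y_{ij'}$ is a non-edge whenever $j\ne j'$, then all $y$-neighbors of $x_{ij}$ lie in $B_j$. So both $a_i$ and $b_j$ are definable from $x_{ij}$, and the vertices $x_{ij}$ form a grid. Otherwise, after possibly reversing the order of the columns, $x_{ij}y_{ij'}$ is an edge whenever $j<j'$. Mark also $x_{11},\ldots,x_{n1}$. For $j\geq2$, the only one of these adjacent to $y_{ij}$ is $x_{i1}$, so the vertices $y_{ij}$ with $i,j\geq 2$ form a grid. Both cases contradict monadic dependence.

(ii) Given a proper $p$-coloring of some of the blocks, give their vertices the colors of their blocks and mark the centers. A colored vertex touches exactly one center of its own color, namely the center of its block. So the quotient is definable on the centers.

(iii) Otherwise, by (i) and Theorem~\ref{thm:dvorak}, members of $\mathcal Q$ contain induced $r$-subdivisions of graphs of unbounded average degree, for a fixed $r\geq 1$. These subdivisions are $3$-colorable, so $\Dd$ transduces them by (ii). They in turn transduce the $1$-subdivisions of the same graphs, which do not have linear neighborhood complexity.
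\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(c)$\Rightarrow$(b). Take the coloring of Theorem~\ref{thm:light}. Partition each monochromatic component into a bounded number of cliques, number these cliques, and refine the coloring by their numbers. The result is a subcoloring.

(b)$\Rightarrow$(a). The monochromatic components of a subcoloring with $k$ colors form a clustering, which is a star partition of thickness at most $k$. Apply Lemma~\ref{lem:quotient}(iii).

(a)$\Rightarrow$(c). The quotients have bounded degeneracy, so they are $k$-colorable for some $k$. Hence $\chisub(H)\leq k$ and $\theta(H)\leq|\X_H|\leq k\alpha(H)$ for $H\in\Dd$. The quotient of $K_{t,t}$ by any clustering has at most $2t$ vertices and at least $(t^2-t)/4$ edges, so some biclique is excluded. Finally, $\chisub(F^2_{j+1})>\chisub(F^2_j)$ for $j\geq1$. Indeed, with only $\chisub(F^2_j)$ colors, both components of a copy of $F^2_j$ use every color, so a vertex complete to this copy lies on a monochromatic induced path with three vertices. Hence some $F^2_j$ is excluded.
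\end{proof}

\begin{corollary}\label{cor:mw}
A class of bounded merge-width is clusterable if and only if it excludes a biclique and a trivially perfect graph. A class of structurally bounded expansion is clusterable if and only if it excludes a biclique.
\end{corollary}
\begin{proof}
None of these properties changes when we pass to the hereditary closure. By Theorem~\ref{thm:known}, the class is tame and the class of its complements is $\chi$-bounded, which is the last condition in (c). In the second case a trivially perfect graph is excluded automatically.
\end{proof}

The next lemma shows that powers of classes of bounded expansion are a special case.

\begin{lemma}\label{lem:powers}
If $\Cc$ is nowhere dense, or if $\Cc$ is monadically dependent and $d$ is even, then $\Cc^d$ excludes a biclique.
\end{lemma}
\begin{proof}
Consider a large induced biclique in $G^d$, and the balls of radius $\lfloor d/2\rfloor$ in $G$ around its vertices. Balls from the same side are disjoint. By the bipartite Ramsey theorem we may assume that balls from opposite sides either always or never intersect. In the first case, one vertex from each intersection gives a large grid. The second case requires $d$ to be odd, and contracting the balls gives a large biclique as a depth-$\lfloor d/2\rfloor$ minor of $G$. This is impossible in a nowhere dense class.
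\end{proof}

We could not decide whether the last condition in (c) can always be omitted. Graphs of bounded independence number exclude both a biclique and a trivially perfect graph, so this is equivalent to asking whether all tame classes are $\chi$-bounded. That would follow from the conjecture of Bonamy and Geniet~\cite{BG} that tame classes have bounded merge-width.

\section{Subchromatic number}\label{sec:sub}

This section proves Theorem~\ref{thm:light}. The main step is to find star partitions of bounded thickness. We start with two lemmas that assemble $F^s_{j+1}$ from copies of $F^S_j$.

\begin{lemma}\label{lem:clean}
For all $t,j,s,L$ there is $S$ with the following property. Let $H$ have no copy of $K_{t,t}$, let $X$ be an independent set of size $S$, and for each $x\in X$ let $Z_x\subseteq N(x)$ be a copy of $F^S_j$. Then there are $X'\subseteq X$ of size $L$ and copies $Z'_x\subseteq Z_x$ of $F^s_j$ such that the sets $Z'_x\cup\{x\}$, $x\in X'$, are pairwise disjoint and have no edges between them.
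\end{lemma}
\begin{proof}
If every vertex of one independent $t$-set touches every vertex of another, then the two sets are disjoint and induce $K_{t,t}$. So by the K\H ov\'ari--S\'os--Tur\'an theorem, uniformly random vertices from two independent sets of size at least $S-1$ touch with probability $\Oh(S^{-1/t})$.

Regard $\{x\}$ as level $0$ of $Z_x\cup\{x\}$. Take distinct random $x,x'\in X$, a random vertex of level $i$ for $x$, and a random vertex of level $i'$ for $x'$. These two vertices touch with probability $\Oh(S^{-1/t})$. For $i,i'\geq1$ this follows by conditioning on $x$ and $x'$. For $i=0<i'$ condition on $x'$ only, and symmetrically for $i'=0<i$. For $i=i'=0$ they never touch.

Now choose $X'$ at random. Independently for each $x\in X'$ and each $i\leq j$, choose a random set of $s$ letters allowed at position $i$, and let $Z'_x$ consist of the allowed words. The expected number of touching pairs between different sets $Z'_x\cup\{x\}$ is $\Oh_{t,j,s,L}(S^{-1/t})$, which is less than $1$ for large $S$.
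\end{proof}

\begin{lemma}\label{lem:lift}
Let $\Dd$ have linear neighborhood complexity and exclude $K_{t,t}$. For all $j,s$ there are $S,M$ with the following property. Let $X,Y$ be sets of size at least $M$ in a graph of $\Dd$, with $X$ independent and complete to $Y$. If $N(x)\cap N(y)$ contains a copy of $F^S_j$ for all $x\in X$ and $y\in Y$, then $N(y)\cap N(y')$ contains a copy of $F^s_{j+1}$ for some distinct $y,y'\in Y$.
\end{lemma}
\begin{proof}
Let $c$ be the constant of linear neighborhood complexity, let $f=|V(F^s_j)|$, and let $L>\max(2s,(4c)^{sf})$. Take $S$ from Lemma~\ref{lem:clean}, put $M=\max(S,L\binom SL)$, and shrink $X$ to size $S$. For each $y\in Y$, apply Lemma~\ref{lem:clean} inside $N(y)$. Some $L$ vertices of $Y$, forming a set $Y'$, yield the same set $X'$. Denote the resulting copies of $F^s_j$ by $Z_{xy}$, for $x\in X'$ and $y\in Y'$.

Call $N(z)\cap(X'\cup Y')$ the {\em trace} of $z$. There are at most $2cL$ traces. The trace of a vertex of $Z_{xy}$ meets $X'$ exactly in $x$. So there are at least $L/2\geq s$ vertices $x\in X'$ for which $\bigcup_{y\in Y'}Z_{xy}$ realizes at most $4c$ traces. Fix $s$ of them. For each $y\in Y'$, list the traces of the $sf$ vertices of the corresponding sets $Z_{xy}$, in a fixed order. There are fewer than $L$ possible lists, so two distinct $y,y'\in Y'$ have the same list. Every trace on this list contains both $y$ and $y'$. Therefore the $s$ sets $Z_{xy}\cup\{x\}$ lie in $N(y)\cap N(y')$, and together they induce $F^s_{j+1}$.
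\end{proof}

As in~\cite{DGP}, we shall obtain the partition greedily from an elimination ordering. The analysis there relies on the absence of large half-graphs, which our classes may contain. We replace that assumption by a rank function on edges.

\begin{lemma}\label{lem:stars}
Let $\Dd$ be a tame class that excludes $K_{t,t}$ and $F^s_h$. Then every $H\in\Dd$ has a star partition of bounded thickness whose centers form an independent set. It can be computed in polynomial time.
\end{lemma}
\begin{proof}
Put $s_h=s$. For $j=h-1,\ldots,0$, let $s_j$ be the number $S$ given by Lemma~\ref{lem:lift} for $j$ and $s_{j+1}$, and let $M$ be the largest of the corresponding numbers $M$. The {\em rank} of an edge $uv$ is the largest $j\leq h$ such that $N_H(u)\cap N_H(v)$ contains a copy of $F^{s_j}_j$. All ranks are smaller than $h$, and they are first-order definable. A clique is {\em uniform} if all its edges have the same rank. Lemma~\ref{lem:lift} gives:
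\begin{itemize}
\item[($*$)] If $Y$ is a uniform clique of size $M$ and rank $j$, then any independent set has fewer than $M$ vertices joined to all of $Y$ by edges of rank $j$.
\end{itemize}
An {\em $m$-comb with tip $v$} consists of a uniform clique $\{v,w_1,\ldots,w_m\}$ of size $m+1$ and an independent set $\{u_1,\ldots,u_m\}$ of size $m$, where $u_i$ is adjacent to $w_i$ and not adjacent to $w_{i'}$ for $i'>i$.

\begin{claim}\label{cl:tip}
There is a constant $m$ such that every nonempty $U\subseteq V(H)$ has a vertex that is not the tip of an $m$-comb contained in $U$.
\end{claim}
\begin{proof}
We choose $m$ last; no other constant depends on it. Let $I$ be a maximum independent set of $H[U]$, let $n=|I|$, and suppose that for each $v\in I$ we can fix an $m$-comb in $U$ with tip $v$.

Let the type of a vertex $x$ over $A$ record, for each $a\in A$, whether $x=a$, whether $xa$ is an edge, and if so its rank. By Lemma~\ref{lem:types}, there are at most $c|A|$ types over any nonempty $A$. The types over $A$ partition $U$ into {\em cells}. A vertex {\em splits} a cell if it is adjacent to some but not all of its vertices.

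Start with $A=I$, and as long as some vertex of $U$ splits at least $2c$ cells, add it to $A$. After $i$ steps the number of cells is at least $2ci$ and at most $c(n+i)$, so $i\leq n$. Fix the final $A$. There are now at most $2cn$ cells, and each vertex of $U$ splits fewer than $2c$ of them.

Every cell has independence number less than $t$. Indeed, the vertices of $I$ form singleton cells, and the vertices of any other cell have the same neighborhood $J$ in $I$. An independent $t$-set in such a cell forces $|J|\geq t$, since $I$ is maximum, and this gives a copy of $K_{t,t}$.

Draw an arc from a cell $C$ to a cell $C'$, possibly $C'=C$, if some vertex of $C$ splits $C'$. Let $R$ be a set of representatives of the cells, and mark $U$ and $A$. Apply Lemma~\ref{lem:types} over $R$ to the formulas ``$x$ lies in the cell of $y$'' and ``$x$ splits the cell of $y$''. Each of the resulting $\Oh(n)$ types accounts for fewer than $2c$ arcs. So there are at most $c_1n$ arcs, for a constant $c_1\geq 1$.

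Put $\eps=1/(8cM)$ and $W=c_1/\eps$. Call a cell {\em popular} if its in-degree exceeds $W$; there are at most $\eps n$ such cells. Select all popular cells, and select every other cell independently with probability $\eps/(2c)$. The set $R'\subseteq R$ of representatives of the selected cells has expected size at most $2\eps n$. Say that $v\in I$ is {\em caught} if at least $M$ of the vertices $w_i$ of its comb lie in selected cells.

If $w_i$ and $w_{i'}$ lie in the same cell and $i<i'$, then $u_i$ splits this cell. The vertices of $U$ splitting an unpopular cell lie in at most $W$ cells, each of which contains fewer than $t$ of the vertices $u_i$. So an unpopular cell contains at most $tW$ of the vertices $w_i$. Consequently, either $M$ of the $w_i$ lie in popular cells, or they meet at least $(m-M)/(tW)$ unpopular cells. For $m$ large enough, every $v\in I$ is therefore caught with probability at least $1/2$.

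On the other hand, let $v$ be caught, let $j$ be the rank of its clique, and let $Y$ be a set of $M$ of its vertices $w_i$ in selected cells. Suppose that $v'\in I$ has the same type over $R'$ as $v$. If $y\in Y$ has representative $y^*\in R'$, then, since $v,v'\in A$, we see in turn that $vy$, $vy^*$, $v'y^*$, and $v'y$ are edges of rank $j$. By ($*$), there are fewer than $M$ such vertices $v'$. So at most $Mc|R'|$ vertices are caught. Taking expectations gives $n/2\leq 2Mc\eps n=n/4$, a contradiction.
\cqed\end{proof}

Starting with $U=V(H)$, repeatedly remove a vertex given by Claim~\ref{cl:tip}, and order the vertices in the reverse order of removal. Then no vertex $v$ is the tip of an $m$-comb in $\{u\colon u\leq v\}$. Ranks and combs can be found by exhaustive search in polynomial time. Now scan the vertices in increasing order. A vertex with no earlier center among its neighbors becomes a center, and any other vertex joins the earliest center adjacent to it. This is a star partition with independent centers.

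Suppose that a clique meets very many blocks. Take one of its vertices from each of them; at most one is a center. By Ramsey's theorem, some $m+1$ of the others form a uniform clique. Let $v$ be the last of these, and number the rest $w_1,\ldots,w_m$ so that their centers satisfy $u_1<\dots<u_m$. Then $u_i<w_i<v$. For $i<i'$, the center $u_i$ is not adjacent to $w_{i'}$, because $w_{i'}$ joined the later center $u_{i'}$. So $v$ is the tip of an $m$-comb in $\{u\colon u\leq v\}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:light}]
We may assume that $\Dd$ is hereditary and excludes $K_{t,t}$ and $F^s_h$. We use induction on $h$, for all $s$ and $\Dd$ simultaneously. If $h=1$, then $\alpha(H)<s$ and one color suffices.

For $h\geq2$, take $S$ from Lemma~\ref{lem:clean} with $j=h-1$ and $L=s$. Let $T$ be the set of vertices whose neighborhoods contain a copy of $F^S_{h-1}$. Then $\alpha(H[T])<S$, since otherwise that lemma gives a copy of $F^s_h$. Apply Lemma~\ref{lem:stars} to $H-T$. By Lemma~\ref{lem:quotient}(iii) the quotient has bounded degeneracy, so we can properly color it greedily with a bounded number of colors. A block with its center removed has no copy of $F^S_{h-1}$, so we can color it by induction.

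Use one color for $T$ and another for the centers. Give every other vertex the pair consisting of the color of its block and its color within the block. Every monochromatic component has bounded independence number, and all steps take polynomial time.
\end{proof}

\section{Monadically dependent classes}

If subpolynomial bounds are allowed, trivially perfect graphs are no longer an obstruction.

\begin{theorem}\label{thm:dependent}
A hereditary monadically dependent class $\Dd$ excludes a biclique if and only if every $n$-vertex graph $H\in\Dd$ has a clustering $\X_H$ such that $\wcol_r(H/\X_H)\leq n^{o(1)}$ for every fixed $r$.
\end{theorem}

We use the following consequence of a theorem of Dreier et al.\ and the work of Welzl.

\begin{theorem}[\cite{DMMPT,Welzl}]\label{thm:welzl}
Every $n$-vertex graph in a monadically dependent class has a vertex ordering in which each closed neighborhood is a union of $n^{o(1)}$ intervals.
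\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:dependent}]
We have seen that the quotient of $K_{t,t}$ by any clustering has average degree $\Omega(t)$, which gives one direction. Now let $\Dd$ exclude $K_{t,t}$, and let $H\in\Dd$ have $n\geq 2$ vertices. Choose $k=n^{o(1)}$ so that Theorem~\ref{thm:welzl} holds with $k$ intervals for all induced subgraphs of $H$ and of its complement. Put $\lambda=\lceil 2k\ln n\rceil+1$.

\begin{claim}\label{cl:local}
Each of these graphs has a $\lambda$-coloring in which every monochromatic component lies in a closed neighborhood.
\end{claim}
\begin{proof}
Following~\cite{DEM}, cut the ordering from left to right into longest possible segments that lie in closed neighborhoods. An interval contained in $N[v]$ meets at most two segments, so $N[v]$ meets at most $2k$. Take $\lambda$ independent random orderings of the segments. Color $v$ with the first ordering in which its own segment is least among those meeting $N[v]$. A vertex remains uncolored with probability at most $(1-\frac1{2k})^\lambda<1/n$. Adjacent vertices of the same color lie in the same segment.
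\cqed\end{proof}

Every induced subgraph of $H$ with $\alpha\leq a$ has $\theta\leq(2\lambda)^a$. This follows by induction on $a$, applying Claim~\ref{cl:local} to the complement, since the non-neighbors of a vertex have independence number at most $a-1$.

Let $f(p)$ be the maximum of $\chisub$ over induced subgraphs of $H$ with at most $p$ vertices. Fix $\eps>0$ and put $s=\lceil4kn^\eps\rceil$. We claim that
\begin{equation}\label{eq:rec}
f(p)\leq s(2\lambda)^t+\lambda f(p/n^\eps).
\end{equation}
It suffices to consider an induced subgraph with more than $s$ and at most $p$ vertices. Cut its ordering into $s$ pieces of size at most $2p/s$. Call a piece {\em heavy} if it contains an independent $t$-set. Delete every piece that is not heavy. For every heavy piece, delete the common neighborhood of one independent $t$-set in it. We have deleted $s$ sets with $\alpha<t$, so $s(2\lambda)^t$ colors suffice for them. If $v$ survives, then $N[v]$ contains no entire heavy piece, so it meets at most $2k$ heavy pieces. Hence at most $4kp/s\leq p/n^\eps$ vertices of $N[v]$ survive. Applying Claim~\ref{cl:local} to the surviving graph proves~\eqref{eq:rec}.

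Iterating~\eqref{eq:rec} $\lceil1/\eps\rceil$ times gives $f(n)\leq n^{\eps+o(1)}$. As $\eps$ was arbitrary, $\kappa=\chisub(H)\leq n^{o(1)}$. Let $\X_H$ consist of the monochromatic components of an optimal subcoloring.

Fix $r$. By Lemma~\ref{lem:quotient}(i) and (ii), applied to the subgraphs of $H$ induced by at most $2r+2$ colors, the corresponding subgraphs of the quotients form a weakly sparse monadically dependent class. This class is nowhere dense. A path with at most $2r$ internal vertices uses at most $2r+2$ colors. Grouping the paths of a subdivision by their sets of colors, we obtain $\widetilde\nabla_r(H/\X_H)\leq\kappa^{2r+2}n^{o(1)}=n^{o(1)}$. Hence also $\wcol_r(H/\X_H)\leq n^{o(1)}$.
\end{proof}

By Lemma~\ref{lem:powers}, the theorem applies to every power of a nowhere dense class and to every even power of a monadically dependent class. Corollary~2 of~\cite{NOPZ}, in the arXiv numbering, asserts that in the former case the quotients can be chosen to form a nowhere dense class. The argument there gives only the bound $n^{o(1)}$, and the stronger assertion is false.

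\begin{proposition}
There is a nowhere dense class $\Cc$ such that, for every choice of clusterings of the graphs in $\Cc^2$, the quotients have unbounded clique number.
\end{proposition}
\begin{proof}
For each $\Delta\geq7$ take a $\Delta$-regular graph $G$ of girth greater than $\Delta$. These graphs form a nowhere dense class~\cite{sparsity}. By the girth condition, two distinct closed neighborhoods in $G$ share at most two vertices, and every clique of $G^2$ lies in a closed neighborhood. Assign each block $A$ of a clustering of $G^2$ to a vertex $v$ with $A\subseteq N_G[v]$. If the quotient has clique number $k$, then each $N_G[v]$ meets at most $k$ blocks. So the blocks assigned to $v$ contain at least $\Delta+1-2k$ vertices in total. Summing over $v$ gives $\Delta+1-2k\leq1$, that is, $k\geq\Delta/2$.
\end{proof}

\section{The optimal radius}

Theorem~\ref{thm:main} gives no useful numerical bounds. For powers, we now determine exactly which weak coloring number of $G$ controls $\wcol_r$ of the quotient. Unlike in~\eqref{eq:old}, the clustering depends on $r$. For $r=1$, the sufficiency of this radius was shown, with a better bound, in~\cite{CKM}.

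\begin{theorem}\label{thm:radius}
Let $d\geq2$, $r\geq1$, and $L=dr+2\lfloor d/2\rfloor$. For every graph $G$, the power $G^d$ has a clustering $\X$ with
\[\wcol_r(G^d/\X)\leq w(d+1)^w,\qquad\text{where }w=\wcol_L(G).\]
No bound in terms of $d$, $r$, and $\wcol_{L-1}(G)$ is possible.
\end{theorem}
\begin{proof}
Put $\rho=\lfloor d/2\rfloor$ and let $\sigma$ attain $w$. We refine the clustering of~\cite{NOPZ}. Let $\ell(u)$ be the least vertex within distance $\rho$ of $u$. Let $\delta_y$ denote the distance from $y$ in the subgraph induced by the vertices that are not smaller than $y$. Place $u$ and $v$ in the same block if $\ell(u)=\ell(v)$ and $\delta_y(u)=\delta_y(v)$ for all $y\in\WReach_L[G,\sigma,\ell(u)]$. The blocks are cliques of $G^d$. For such $y$ we have $|\delta_y(u)-\delta_y(\ell(u))|\leq\rho$, so each value of $\ell$ gives at most $(d+1)^w$ blocks. Order the blocks by $\ell$, breaking ties arbitrarily.

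Let $C_0,\ldots,C_p$ be a path in the quotient, with $p\leq r$ and $C_0$ least, and put $y=\ell(C_0)$. We show by induction that $\delta_y\leq\rho+id$ on $C_i$ and that $y\in\WReach_L[G,\sigma,\ell(C_i)]$. This is clear for $i=0$. For $i\geq1$, take a path of length at most $d$ in $G$ from $C_{i-1}$ to some $u\in C_i$. Each of its vertices is within distance $\rho$ of one of its ends, so none is smaller than $y$. Hence $\delta_y(u)\leq\rho+id$ and $\delta_y(\ell(u))\leq2\rho+id\leq L$. So $y\in\WReach_L[G,\sigma,\ell(C_i)]$, and by the definition of the blocks $\delta_y$ is constant on $C_i$. This completes the induction. Given $C_p$, there are thus at most $w$ choices for $y$ and at most $w(d+1)^w$ choices for $C_0$.

For the lower bound, let $G$ be obtained from $K_n$ by replacing every edge with a path of length $L$. Placing the branch vertices first shows that $\wcol_{L-1}(G)\leq L+1$. Suppose that the quotient of $G^d$ by some clustering has an ordering with $\wcol_r\leq k$. The ball of radius $\rho$ around a branch vertex $u$ is a clique of $G^d$, so it meets at most $k$ blocks. Let $W(u)$ be the set of the at most $k^2$ blocks weakly $r$-reachable from these.

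On the path replacing $uv$, consider the vertices at distances $\rho,\rho+d,\ldots,\rho+rd=L-\rho$ from $u$. The least of their blocks, say $A_{uv}$, belongs to $W(u)\cap W(v)$. The paths replacing disjoint edges are at distance greater than $d$, so the edges with a given value of $A_{uv}$ form a star or a triangle. Hence a block chosen by $j$ edges lies in at least $j$ of the sets $W(u)$. Therefore $\binom n2\leq k^2n$, and $k$ tends to infinity with $n$.
\end{proof}

\section{Algorithmic aspects}

The proof of Theorem~\ref{thm:main} uses no decomposition of the input graph. Its only non-algorithmic step is covering sets of bounded independence number by cliques, and for powers this can be done efficiently.

\begin{theorem}\label{thm:algo}
Let $\Dd$ have structurally bounded expansion and exclude a biclique; for example, let $\Dd=\Cc^d$ with $\Cc$ of bounded expansion. Given only $H\in\Dd$, one can compute in polynomial time a clustering $\X_H$ such that $\{H/\X_H\colon H\in\Dd\}$ has bounded expansion.
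\end{theorem}
\begin{proof}
We first show that in a hereditary class of structurally bounded expansion, the graphs $G$ of clique number at most $q$ can be properly colored with a bounded number of colors in polynomial time. We use induction on $q$, the case $q\leq 1$ being trivial. By Lemma~\ref{lem:powers} and Theorem~\ref{thm:known}, we may apply Theorem~\ref{thm:light} to $G^2$. It suffices to color $G[B]$ for each monochromatic component $B$ of $G^2$.

Ding, Seymour, and Winkler~\cite{DSW} proved that a family of nonempty sets has a hitting set of size bounded in terms of two numbers. The first is the maximum number $\nu$ of pairwise disjoint members. The second is the maximum size $\mu$ of a subfamily in which every two members share an element lying in no other member of the subfamily. For the family $\{N_G[b]\colon b\in B\}$, the number $\nu=\alpha(G^2[B])$ is bounded. So is $\mu$, as linear neighborhood complexity gives $\binom\mu2=\Oh(\mu)$. Hence $B$ is covered by a bounded number of closed neighborhoods, which we find by exhaustive search. Each open neighborhood has clique number at most $q-1$, so we finish by induction.

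Now apply Theorem~\ref{thm:light} to $H$, and apply the preceding algorithm to the complement of each monochromatic component. This gives a subcoloring of $H$ with a bounded number of colors. By Lemma~\ref{lem:quotient}(iii), its monochromatic components form the required clustering.
\end{proof}

The exponent in the running time depends on $\Dd$. We leave open whether it can be made an absolute constant, and whether the algorithm extends to all clusterable classes of bounded merge-width.

\end{document}
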